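\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Rayleigh Quotient Proof of the Quadratic Law for KPP Front Speeds in Random Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Nolen and Xin states that a weak random shear in a channel raises the ensemble averaged Kolmogorov-Petrovsky-Piskunov (KPP) minimal front speed quadratically in the shear amplitude, with a cubic remainder, if the maximum norm of the shear has a finite sixth moment. A short proof is given here, based on completing a square in the Rayleigh quotient and on the Poincar\'e inequality. The remainder bound is explicit and holds for each realization at every amplitude, so it can be averaged directly. As a result a finite third moment suffices, and the exponent three cannot be lowered. The explicit formula for the Ornstein-Uhlenbeck process and the linear law for strong shears are also recovered.
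\end{abstract}

\section{Introduction}

A shear flow stretches a reaction-diffusion front and speeds it up. For a weak deterministic shear the gain is quadratic in the amplitude (see \cite{CW,PX,HPS}), and for a KPP front in a strong shear it is linear (see \cite{B,Z}). Randomness adds a difficulty: no amplitude is small for all realizations, so an expansion that holds sample by sample may not survive averaging. Nolen and Xin \cite{NX} proved that both laws do hold for the averaged KPP speed under moment conditions on the shear. For bistable and combustion fronts they obtained the quadratic law with high probability \cite{NX2}.

This paper gives a simpler proof of the quadratic law, Theorem 2.1 of \cite{NX}. Let $\Omega\subset\mathbb{R}^{n-1}$, $n\ge2$, be a bounded connected open set with smooth boundary. The model is
\begin{equation}
u_t=\Delta_{x,y}u+\delta\, b(y,\omega)\,u_x+f(u),\qquad (x,y)\in\mathbb{R}\times\Omega,
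\end{equation}
with zero Neumann boundary condition. Here $f$ is a KPP reaction such as $u(1-u)$, $\delta>0$ is the amplitude, and $b$ is a random process with almost surely continuous paths on $\overline\Omega$. As in \cite{NX}, the starting point is the formula of Berestycki and Nirenberg \cite{BN} for the minimal speed:
\begin{equation}\label{var}
c^*(\delta)=\inf_{\lambda>0}\frac{\mu(\lambda)}{\lambda},
\end{equation}
where $\mu(\lambda)$ is the principal Neumann eigenvalue on $\Omega$ of
\begin{equation}\label{op}
\Delta_y+\lambda^2+\lambda\delta\, b(y,\omega)+f'(0).
\end{equation}
We set $\lambda_0=\sqrt{f'(0)}$, so that the speed without flow is $c_0=2\lambda_0$.

The proof in \cite{NX} builds a test function from two correctors and inserts it into two characterizations of $\mu$, one integral and one pointwise. The correctors are controlled by $W^{2,p}$ estimates and Sobolev embedding, and the remainder is estimated term by term by a polynomial of degree six in $\norm{b}_\infty$. We use one corrector and one characterization, and need no elliptic regularity. A single identity, (\ref{square}) below, bounds the eigenvalue from both sides with no smallness assumption. The error is a multiple of $(\delta\norm{b}_\infty)^3$, and the theorem follows by taking its expectation.

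Several ingredients come from earlier work. Splitting the trial function of a Rayleigh quotient into its mean and its fluctuation is the device of Gao, Guillin and Wu \cite[Section 2.1]{GGW}, who used it to reprove a concentration inequality of Lezaud \cite{L}. In the notation of Section 2, their estimate is the one-sided bound $\kappa(s)\le ks^2/(1-PMs)$ for $PMs<1$. Zlato\v{s} \cite{Z} used the same splitting for KPP speeds in strong flows with weak reaction. Our trial function for the lower bound is the first order part of the one in \cite{NX}, and the restriction of (\ref{var}) to $\lambda\le\lambda_0$ also appears in \cite{NX,Z}. All of these steps are proved below. What we add is the two-sided estimate at all amplitudes and the resulting proof of the averaged law.

Section 2 contains the proof, followed by the Ornstein-Uhlenbeck (O-U) formula and the linear law. Section 3, which the proof does not use, shows that the moment exponent is optimal. Section 4 has closing remarks.

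\section{Asymptotics of the Average Speed}

Write $\avg{w}=|\Omega|^{-1}\int_\Omega w\,dy$ and $\norm{w}=\avg{w^2}^{1/2}$. Let $P$ be the Poincar\'e constant of $\Omega$, so that $\norm{w}^2\le P\norm{\nabla w}^2$ for all $w\in H^1(\Omega)$ with $\avg{w}=0$. Equations on $\Omega$ are understood weakly, with zero Neumann boundary condition. Fix a realization $b\in C(\overline\Omega)$, and define
\[
b_1=b-\avg{b},\qquad M=\norm{b_1}_\infty,\qquad k=\norm{\nabla\chi}^2,
\]
where $-\Delta\chi=b_1$ and $\avg{\chi}=0$.

\begin{prop}\label{prop}
Let $C_0=c_0^2P^2+\frac14c_0P^{3/2}$. For every $\delta>0$,
\begin{equation}\label{path}
c^*(\delta)=c_0+\delta\avg{b}+\frac{c_0k}{2}\,\delta^2+R(\delta),\qquad |R(\delta)|\le C_0M^3\delta^3 .
\end{equation}
\end{prop}

We use two standard facts. First, if $-\Delta w=g$ and $\avg{w}=0$, then $\norm{w}^2\le P\norm{\nabla w}^2=P\avg{gw}\le P\norm{g}\norm{w}$. Hence
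\begin{equation}\label{energy}
\norm{w}\le P\norm{g},\qquad \norm{\nabla w}^2\le P\norm{g}^2 .
\end{equation}
In particular $\norm{\chi}\le PM$ and $k\le PM^2$. Second, the principal eigenvalue of $\Delta+sb_1$, $s>0$, is given by Rayleigh's formula
\begin{equation}\label{ray}
\kappa(s)=\max_{\psi\in H^1(\Omega),\ \norm{\psi}=1}\left\{s\avg{b_1\psi^2}-\norm{\nabla\psi}^2\right\}.
\end{equation}
It shows that $0\le\kappa(s)\le Ms$ (take $\psi=1$ for the lower bound), and that $\kappa(s)/s$ is nondecreasing. In terms of $\kappa$, formula (\ref{var}) reads
\begin{equation}\label{speed}
c^*(\delta)=\delta\avg{b}+\inf_{\lambda>0}\left\{\lambda+\frac{\lambda_0^2}{\lambda}+\frac{\kappa(\lambda\delta)}{\lambda}\right\}.
\end{equation}

\begin{lem}\label{lem}
For every $s>0$, $\ |\kappa(s)-ks^2|\le4P^2M^3s^3$.
\end{lem}

\pf{Proof of lemma}
Let $a$ be a constant and $v\in H^1(\Omega)$. Since $\avg{b_1}=0$ and $\avg{b_1v}=\avg{\nabla\chi\cdot\nabla v}$, completing the square gives
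\begin{equation}\label{square}
s\avg{b_1(a+v)^2}-\norm{\nabla v}^2=a^2ks^2-\norm{\nabla(v-as\chi)}^2+s\avg{b_1v^2}.
\end{equation}

For the upper bound, let $\phi$ be a principal eigenfunction with $\norm{\phi}=1$, and take $a=\avg{\phi}$, $v=\phi-a$. The left side of (\ref{square}) is then $\kappa(s)$, and $a^2\le1$. Also $-\Delta v=(sb_1-\kappa(s))\phi$, so $\norm{v}\le2PMs$ by (\ref{energy}). Therefore
\[
\kappa(s)-ks^2\le Ms\norm{v}^2\le4P^2M^3s^3 .
\]

For the lower bound, take $a=1$, $v=s\chi$, so that the square vanishes. By (\ref{ray}), the left side of (\ref{square}) is at most $\kappa(s)\norm{1+v}^2=\kappa(s)(1+\norm{v}^2)$. Since $\norm{v}\le PMs$,
\[
ks^2-\kappa(s)\le(\kappa(s)+Ms)\norm{v}^2\le2P^2M^3s^3 .
\]
\qed

\pf{Proof of Proposition \ref{prop}}
Both $\lambda+\lambda_0^2/\lambda$ and $\kappa(\lambda\delta)/\lambda$ are nondecreasing for $\lambda\ge\lambda_0$, so the infimum in (\ref{speed}) may be taken over $(0,\lambda_0]$. On this interval, by the lemma, the expression in braces is within $c_0^2P^2M^3\delta^3$ of $(1+k\delta^2)\lambda+\lambda_0^2/\lambda$. The latter has minimum $c_0\sqrt{1+k\delta^2}$, attained at $\lambda_0/\sqrt{1+k\delta^2}\le\lambda_0$. Thus
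\[
\left|c^*(\delta)-\delta\avg{b}-c_0\sqrt{1+k\delta^2}\right|\le c_0^2P^2M^3\delta^3 .
\]
For $z\ge0$ we have $\sqrt{1+z}-1\le\min(z/2,\sqrt z)$, and so
\[
0\le1+\tfrac12z-\sqrt{1+z}=\tfrac12\left(\sqrt{1+z}-1\right)^2\le\tfrac14z^{3/2}.
\]
Taking $z=k\delta^2\le PM^2\delta^2$ gives (\ref{path}).
\qed

Now let $b$ be random. By Rayleigh's formula for (\ref{op}), changing $b$ by $\epsilon$ in the maximum norm changes $\mu(\lambda)/\lambda$, and hence $c^*(\delta)$, by at most $\delta\epsilon$. By (\ref{energy}), $k$ also depends continuously on $b$. So both are random variables.

\begin{theo}[Quadratic Law]\label{main}
Let $b(y,\omega)$ have almost surely continuous paths on $\overline\Omega$, and suppose that $E[\norm{b}_\infty^3]<\infty$. Then
\begin{equation}\label{law}
E[c^*(\delta)]=c_0+\delta E[\avg{b}]+\frac{c_0\delta^2}{2|\Omega|}\int_\Omega E[|\nabla\chi|^2]\,dy+O(\delta^3).
\end{equation}
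For every $\delta>0$, the remainder is at most $8C_0E[\norm{b}_\infty^3]\,\delta^3$ in absolute value.
\end{theo}

\pf{Proof}
Since $M\le2\norm{b}_\infty$ and $k\le PM^2$, every term in (\ref{path}) is integrable. Take the expectation.
\qed

This contains Theorem 2.1 of \cite{NX}, which assumes stationarity and $E[\norm{b}_\infty^6]<\infty$. The linear term is printed there with a minus sign in the statement and with a plus sign at the end of the proof. It vanishes for the mean zero shears of that paper. In general (\ref{var})--(\ref{op}) give the plus sign. The minus sign belongs to fronts moving in the opposite direction, and is obtained by replacing $b$ with $-b$, which does not change $k$.

\begin{cor}[O-U Formula of \cite{NX}]
Let $\Omega=(0,L)$, and let $b$ be the stationary O-U process with mean zero and covariance $V(y-y')=\rho e^{-\alpha|y-y'|}$. Then $E[c^*(\delta)]=c_0+\frac12c_0E[k]\,\delta^2+O(\delta^3)$, where
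\[
\frac{E[k]}{\rho}=\frac{L}{3\alpha}-\frac{5}{3\alpha^2}+\frac{4}{L\alpha^3}-\frac{4}{L^2\alpha^4}
+e^{-\alpha L}\left(\frac{4}{L^2\alpha^4}-\frac{1}{3\alpha^2}\right).
\]
\end{cor}

\pf{Proof}
The maximum norm of a continuous Gaussian process on $[0,L]$ has moments of all orders \cite{F}, so Theorem \ref{main} applies. The mean zero Neumann Green's function is $G(y,y')=\frac L3-\max(y,y')+\frac{y^2+y'^2}{2L}$, and $k=\avg{b\chi}=L^{-1}\iint G(y,y')\,b(y)\,b(y')\,dy\,dy'$. Taking the expectation and integrating $G$ along the lines $|y-y'|=z$, we get
\[
E[k]=\int_0^LV(z)\left(\frac L3-\frac{5z}{3}+\frac{2z^2}{L}-\frac{2z^3}{3L^2}\right)dz .
\]
Inserting $V(z)=\rho e^{-\alpha z}$ gives the formula.
\qed

For completeness we also prove Theorem 2.2 of \cite{NX}. The argument is known: the pathwise limit is due to Berestycki \cite{B} (see also \cite[Section 3]{Z}), and the averaging step is that of \cite{NX}.

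\begin{theo}[Linear Law]
Let $b(y,\omega)$ have almost surely continuous paths on $\overline\Omega$, and suppose that $E[\norm{b}_\infty]<\infty$. Then $E[|c^*(\delta)|]/\delta$ has a finite limit as $\delta\to\infty$.
\end{theo}

\pf{Proof}
The substitution $s=\lambda\delta$ in (\ref{speed}) gives
\[
\frac{c^*(\delta)}{\delta}=\avg{b}+\inf_{s>0}\left\{\frac{s}{\delta^2}+\frac{\lambda_0^2+\kappa(s)}{s}\right\},
\]
which is nonincreasing in $\delta$. Comparison with the zero shear gives $|c^*(\delta)|/\delta\le c_0+\norm{b}_\infty$ for $\delta\ge1$. So $c^*(\delta)/\delta$ converges almost surely, and dominated convergence applies.
\qed

\section{Optimality of the Moment Condition}

The remainder in (\ref{path}) also satisfies $|R(\delta)|\le M\delta+\frac12c_0PM^2\delta^2$, because $0\le c^*(\delta)-c_0-\delta\avg{b}\le M\delta$ by (\ref{speed}). Using this bound when $M\delta\ge1$ and (\ref{path}) otherwise, we find
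\begin{equation}\label{min}
|R(\delta)|\le C\min(M^2\delta^2,M^3\delta^3),
\end{equation}
with $C$ depending only on $c_0$ and $P$. By dominated convergence, a finite second moment of $\norm{b}_\infty$ already gives (\ref{law}) with remainder $o(\delta^2)$. The cubic remainder needs more.

\begin{prop}
For each $p\in[2,3)$ there is a stationary mean zero process $b$ with smooth paths and $E[\norm{b}_\infty^p]<\infty$ such that $E[R(\delta)]$ is not $O(\delta^3)$ as $\delta\to0$.
\end{prop}

\pf{Proof}
Let $\beta(y)=\cos(y_1+U)$, with $U$ uniform on $[0,2\pi]$, and let $g(s)$ be the expected remainder for the shear $\beta$ at amplitude $s$. By (\ref{min}), $g(s)=O(\min(s^2,s^3))$, so
\[
I(q)=\int_0^\infty g(s)\,s^{-q-1}\,ds
\]
is analytic for $2<q<3$. The speed grows at most linearly in $s$, and $\beta$ is not constant on $\Omega$, so $g(s)/s^2$ has a negative limit as $s\to\infty$. Hence $I(q)\to-\infty$ as $q\downarrow2$, and the zeros of $I$ are isolated. Choose $q\in(p,3)$ with $I(q)\ne0$.

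Let $b=X\beta$, where $X$ is independent of $U$ and has density $qx^{-q-1}$ on $[1,\infty)$. This process is stationary with mean zero, and $E[\norm{b}_\infty^p]<\infty$. As $\delta\to0$,
\[
E[R(\delta)]=E[g(\delta X)]=q\,\delta^q\int_\delta^\infty g(s)\,s^{-q-1}\,ds=\big(qI(q)+o(1)\big)\,\delta^q ,
\]
which is not $O(\delta^3)$.
\qed

\section{Conclusions}

The quadratic law for averaged KPP speeds is the expectation of a deterministic inequality that holds at every amplitude and follows from the Rayleigh quotient and the Poincar\'e inequality. The proof lowers the moment exponent from six to the optimal value three and does not use stationarity. It relies on the self-adjoint eigenvalue problem (\ref{op}), so time dependent shears and non-KPP reactions would require further ideas.

\end{document}
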